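# A short proof of the tree-of-tangles theorem for infinite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elm and Kurkofka proved that every connected graph has a tree set of tame finite-order separations that efficiently distinguishes all its inequivalent infinite tangles. We give a short proof from the tangle axioms. The tree set is defined explicitly, in one step, from a well-ordering of the vertices. The proof uses no torsos and no earlier tree-of-tangles theorem, and it treats tangles of all orders at once.

## 1. Introduction

Robertson and Seymour [10] proved that every finite graph has a nested set of separations that efficiently distinguishes its distinguishable tangles. Carmesin [3] proved the same for the ends of an arbitrary graph, and more generally for its robust principal profiles. A graph that is not locally finite can also have infinite tangles that do not come from ends. Elm and Kurkofka extended the theorem to these.

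**Theorem A** (Elm and Kurkofka [8, Theorem 1]). *Every connected graph has a tree set of tame finite-order separations that efficiently distinguishes all its inequivalent infinite tangles. Equivalent infinite tangles induce the same orientation of this tree set.*

They also showed that the restriction to inequivalent tangles cannot be dropped.

**Previous proofs.** The proof in [8] first builds a tree set from the critical vertex sets. It then modifies the torsos of that tree set so that tangles are represented by ends, applies Carmesin's theorem to each modified torso, and lifts the resulting separations back to the graph.

Elbracht, Kneip and Teegen [7] gave a shorter proof of Carmesin's theorem. They obtain a canonical nested set of separators from an infinite splinter lemma and, for principal profiles, convert it into a nested set of separations. Their paper in turn uses a result from [8]. Carmesin, Hamann and Miraftab [4] distinguish the principal tangles by a canonical tree of tree-decompositions. Carmesin and Kurkofka [5] gave a one-step construction for finite graphs, which extends to separations of bounded order in locally finite graphs.

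**What is new.** We give a direct proof of Theorem A that uses none of these results. We fix a well-ordering of the vertices and use it twice.

1. It induces a well-ordering of the finite vertex sets, so any two distinguishable tangles have a unique least separator. One corner argument shows that these separators never cross.
2. At each such separator $X$, it selects one of the components of $G-X$ with neighbourhood $X$. This choice turns the separators into nested separations.

The argument proves Theorem 1 below, in which the graph need not be connected and the tangles may have any orders. So it also reproves the theorem of Robertson and Seymour and Carmesin's theorem for ends. As in [8], the tree set is not canonical.

**Sources of ideas.** Breaking ties between separations of equal order goes back to Robertson and Seymour [10]; see also Reed [9] and the injective order functions of von Bergen and Diestel [2]. Treating separators before separations is the viewpoint of [7]. The separations we use at a given separator, with one component set aside, have the form introduced in [8]. The simplification comes from the two explicit selection rules above.

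## 2. Definitions and statement

Let $G=(V,E)$ be any graph. We identify components with their vertex sets. For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$.

A *separation* is a pair $\{A,B\}$ of vertex sets with $G[A]\cup G[B]=G$. Its *separator* is $A\cap B$ and its *order* is $|A\cap B|$. **All separations in this paper have finite order.** A separation $\{A,B\}$ is

- *proper* if $A\neq V$ and $B\ne V$;
- *tame* if there is no $Y\subseteq A\cap B$ such that $A\setminus B$ and $B\setminus A$ each contain infinitely many components of $G-(A\cap B)$ with neighbourhood exactly $Y$.

Two separations are *nested* if they can be written as $\{A,B\}$ and $\{C,D\}$ with $A\subseteq C$ and $B\supseteq D$. A set of pairwise nested proper separations is a *regular tree set*.

Let $k$ be a positive integer or $\aleph_0$. A *tangle of order $k$* is a set $\tau$ that consists of exactly one of $(A,B)$ and $(B,A)$ for each separation $\{A,B\}$ of order less than $k$, and satisfies

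$$G[A_1]\cup G[A_2]\cup G[A_3]\neq G\quad\text{for all }(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\tau. \tag{T}$$

The three pairs need not be distinct. We say that $\tau$ *orients* the separations of order less than $k$. Tangles of order $\aleph_0$ are *infinite tangles*.

A separation *distinguishes* two tangles if both orient it and they do so differently. It does so *efficiently* if no separation of smaller order distinguishes them. Two tangles are *distinguishable* if some separation distinguishes them.

If $N(U)$ is finite, put
$$s(U)=\{V\setminus U,\ U\cup N(U)\}.$$
A tangle $\tau$ *lives in* $U$ if $(V\setminus U,\ U\cup N(U))\in\tau$. A tangle of order $k$ is *free at* a set $X$ of fewer than $k$ vertices if it lives in no component of $G-X$.

Two tangles are *twins* if some set $X$ is, for each of them, an inclusion-minimal set at which it is free. For infinite tangles this is the equivalence in Theorem A (see Section 5).

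**Theorem 1.** *Every graph has a regular tree set of tame separations that efficiently distinguishes every two distinguishable tangles, of any orders, that are not twins. No tame separation distinguishes twins.*

We shall use the following standard consequences of (T).

**Lemma 2.** *Let $\tau$ be a tangle of order $k$.*

(a) *If $(A,B)\in\tau$ and $\tau$ orients $\{C,D\}$, where $C\subseteq A$, then $(C,D)\in\tau$.*

(b) *If $\tau$ orients $\{A,B\}$, then $(A,B)\in\tau$ if and only if $\tau$ lives in $B\setminus A$.*

(c) *If $\tau$ lives in $U$, and $U\subseteq W$ with $|N(W)|<k$, then $\tau$ lives in $W$.*

(d) *If $|X|<k$, then the sets of components of $G-X$ in whose union $\tau$ lives form an ultrafilter.*

*Proof.* In (a) we have $G[A]\cup G[D]=G$, so $(D,C)\notin\tau$. Parts (b) and (c) follow from (a); for (b), note that $V\setminus(B\setminus A)=A$.

By (b), $\tau$ lives in a union $U$ of components of $G-X$ if and only if $(V\setminus U,\ U\cup X)\in\tau$. So it lives in exactly one of any two complementary unions. By (T), any three unions in which it lives share a component. These two properties give (d). ∎

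## 3. The construction

Fix a well-ordering $<$ of $V$.

**Optimal separations.** For distinct finite sets $X,Y\subseteq V$, write $X\prec Y$ if
$$|X|<|Y|,\qquad\text{or}\qquad |X|=|Y|\ \text{ and }\ \max(X\triangle Y)\in Y.$$
On the sets of a fixed size, this is the lexicographic order of their decreasing enumerations. Hence $\prec$ is a well-ordering. Whether $X\prec Y$ holds depends only on $X\setminus Y$ and $Y\setminus X$. Therefore

$$P\subseteq X,\quad Q\cap X=\emptyset,\quad Q\prec P\qquad\Longrightarrow\qquad (X\setminus P)\cup Q\prec X. \tag{1}$$

A separation is *optimal for* two tangles if it distinguishes them and has the $\prec$-least separator among all separations that do. Any two distinguishable tangles have an optimal separation, and it distinguishes them efficiently. A separation is *optimal* if it is optimal for some two tangles.

**Branches.** Let $X\subseteq V$ be finite. A component $K$ of $G-X$ is *full* if $N(K)=X$. Let $F(X)$ be the union of the full components.

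Suppose that there are at least two full components. Let $r(X)$ be the least vertex of $F(X)$, and let $R(X)$ be the component of $G-X$ containing it. The *branches at $X$* are

- the full components other than $R(X)$, and
- their union $F(X)\setminus R(X)$.

**The tree set.** Define
$$\mathcal N=\{\,s(U)\ :\ U\text{ is a branch and }s(U)\text{ is optimal}\,\}.$$

If $U$ is a branch at $X$, then $s(U)=\{V\setminus U,\ U\cup X\}$. This separation is proper, since $U\neq\emptyset$ and $R(X)$ avoids $U\cup X$. It is tame, since $U$ contains only full components and one of the two sides contains exactly one full component.

## 4. Proof of Theorem 1

**Lemma 3.** *Given two optimal separations, the separator of each is contained in one side of the other.*

*Proof.* Let the separations be $\{A_1,A_2\}$ and $\{B_1,B_2\}$, with separators $X$ and $Y$ respectively. The four sets
$$X_i=X\setminus B_i,\qquad Y_i=Y\setminus A_i\qquad(i=1,2)$$
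are pairwise disjoint. Number the sides so that $X_1\preceq X_2$ and $Y_1\preceq Y_2$. If $X_1=Y_1$, then both sets are empty, which is the assertion. So suppose, by symmetry, that $Y_1\prec X_1\preceq X_2$.

For $i=1,2$ consider the corner separation
$$(C_i,D_i)=(A_2\cap B_i,\ A_1\cup B_{3-i}).$$
By (1), its separator satisfies
$$C_i\cap D_i=(X\cap B_i)\cup(Y\cap A_2)=(X\setminus X_i)\cup Y_1\prec X.$$

Let $\{A_1,A_2\}$ be optimal for $\sigma$ and $\tau$, with $(A_2,A_1)\in\sigma$ and $(A_1,A_2)\in\tau$. The two corners have order at most $|X|$, so both tangles orient them. By Lemma 2(a), both $(C_i,D_i)$ lie in $\sigma$. By optimality, neither distinguishes $\sigma$ and $\tau$, so both lie in $\tau$. But
$$G[A_1]\cup G[C_1]\cup G[C_2]=G[A_1]\cup G[A_2]=G,$$
contradicting (T) for $\tau$. ∎

**Lemma 4.** *Any two separations in $\mathcal N$ are nested.*

*Proof.* Let $s(U),s(W)\in\mathcal N$, where $U$ is a branch at $X$ and $W$ is a branch at $Y$. They are nested if one of $U$ and $W$ contains the other. We use the following observation, and its counterpart with the roles exchanged.

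> $(*)$ If $X$ meets $W$, then every full component $K$ of $G-X$ that avoids $Y$ lies in $W$.

Indeed, for $x\in X\cap W$ the set $K\cup\{x\}$ is connected in $G-Y$, and $W$ is a union of components of $G-Y$.

*Case 1: $X$ meets $W$ and $Y$ meets $U$.* Lemma 3 gives $Y\subseteq U\cup X$, so $R(X)$ avoids $Y$. By $(*)$,
$$r(X)\in R(X)\subseteq W\subseteq F(Y)\setminus\{r(Y)\}.$$
Hence $r(Y)<r(X)$. By symmetry $r(X)<r(Y)$, so this case cannot occur.

*Case 2: $X$ meets $W$ and $Y$ avoids $U$.* Then $U\subseteq W$ by $(*)$. Likewise, if $Y$ meets $U$ and $X$ avoids $W$, then $W\subseteq U$.

*Case 3: $X$ avoids $W$ and $Y$ avoids $U$.* If $U\cap W=\emptyset$, then $U\cup X\subseteq V\setminus W$ and $V\setminus U\supseteq W\cup Y$, so the separations are nested.

Otherwise a component $K\subseteq U$ of $G-X$ meets a component $L\subseteq W$ of $G-Y$. Since $K$ avoids $Y$ and $L$ avoids $X$, we have $K=L$. Thus $X=N(K)=N(L)=Y$. Of two intersecting branches at the same set, one contains the other. ∎

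**Lemma 5.** *If two distinguishable tangles $\sigma$ and $\tau$ are not twins, then $\mathcal N$ contains a separation that is optimal for them.*

*Proof.* Let $\{A,B\}$ be optimal for them, with separator $X$, where $\sigma$ lives in $A\setminus B$ and $\tau$ lives in $B\setminus A$.

Group the components of $G-X$ inside $B\setminus A$ by their neighbourhoods. There are finitely many groups, so by Lemma 2(d), $\tau$ lives in the union $U$ of one group, while $\sigma$ does not. As $N(U)\subseteq X$, both tangles orient $s(U)$, so it distinguishes them. Optimality gives $N(U)=X$. Thus $B\setminus A$ contains a full component and $\tau$ lives in $F(X)$. Likewise, $A\setminus B$ contains a full component and $\sigma$ lives in $F(X)$. In particular, the branches at $X$ are defined.

If $Y\subsetneq X$ and $x\in X\setminus Y$, then $F(X)\cup\{x\}$ is connected in $G-Y$. By Lemma 2(c), both tangles live in the component of $G-Y$ containing it. So neither is free at a proper subset of $X$. As they are not twins, they are not both free at $X$.

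Say $\tau$ lives in a component $K$ of $G-X$. By Lemma 2(d), $K$ is full and lies in $B\setminus A$, and $\sigma$ lives in $F(X)\setminus K$. So both $s(K)$ and $s(F(X)\setminus K)$ distinguish $\sigma$ and $\tau$. Both have separator $X$, so both are optimal for them. If $K\neq R(X)$, then $K$ is a branch. If $K=R(X)$, then $F(X)\setminus K$ is a branch. ∎

Lemmas 4 and 5 prove the first assertion of Theorem 1. The second assertion is independent of the construction.

**Lemma 6.** *No tame separation distinguishes twins.*

*Proof.* Let $X$ witness that $\sigma$ and $\tau$ are twins. By Lemma 2(d), there is a set $Y\subseteq X$ such that $\tau$ lives in the union of the components of $G-X$ with neighbourhood $Y$. These are also components of $G-Y$, and $\tau$ lives in none of them. By Lemma 2(d) applied to $Y$, the tangle $\tau$ is free at $Y$. Hence $Y=X$ by minimality.

So $\tau$ lives in $F(X)$. Since its ultrafilter at $X$ is non-principal, it lives in every union of all but finitely many full components of $G-X$. The same holds for $\sigma$.

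Let $\{A,B\}$ be a tame separation oriented by both tangles, with separator $Z$. All but finitely many full components of $G-X$ avoid $Z$.

- If there is a vertex $x\in X\setminus Z$, these all lie in the component of $G-Z$ containing $x$.
- If $X\subseteq Z$, they are components of $G-Z$ with neighbourhood $X$, and tameness applies to them.

In either case one of $A\setminus B$ and $B\setminus A$, say the latter, contains all but finitely many full components of $G-X$. By Lemma 2(c) and (b), both tangles contain $(A,B)$. ∎

This completes the proof of Theorem 1.

## 5. Deduction of Theorem A

It remains only to match our definitions with those of [8].

**Infinite tangles.** In [8], an infinite tangle is a consistent orientation $\tau$ of the finite-order separations that contains no finite star with finite interior. Diestel [6] showed that this agrees with (T). For completeness, we prove the direction we need.

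Write $(A,B)\le(C,D)$ if $A\subseteq C$ and $B\supseteq D$. *Consistency* means that $(A,B)\le(C,D)\in\tau$ implies $(A,B)\in\tau$ whenever $\{A,B\}\ne\{C,D\}$. A *star* is a set of oriented separations $(A_i,B_i)$ with $(A_i,B_i)\le(B_j,A_j)$ for $i\neq j$. Its *interior* is $\bigcap_i B_i$.

Singletons are stars, so $B$ is infinite for every $(A,B)\in\tau$. This excludes $(B,A)\le(A,B)$, so consistency makes $\tau$ closed downwards. Given $(A,B),(C,D)\in\tau$, the pairs
$$(A,B),\qquad(B\cap C,\ A\cup D),\qquad(B\cap D,\ A\cup C)$$
form a star whose interior lies in the finite set $(A\cap B)\cup(C\cap D)$. The first two lie in $\tau$, so the third does not. Hence $(A\cup C,\ B\cap D)\in\tau$. Applying this twice to a triple violating (T) would give a pair $(V,Z)\in\tau$ with $Z$ finite, which is impossible.

**Equivalence.** Following [6], Elm and Kurkofka consider for an infinite tangle $\tau$ the finite sets $X$ at which the ultrafilter of Lemma 2(d) is non-principal. These are the sets at which $\tau$ is free. For an end tangle there are none. For every other infinite tangle there is a least one, denoted $X_\tau$. They call $\sigma$ and $\tau$ *equivalent*, or *combinatorially indistinguishable*, if neither is an end tangle and $X_\sigma=X_\tau$. This says exactly that $\sigma$ and $\tau$ are twins.

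*Proof of Theorem A.* Distinct infinite tangles are distinguishable, because they orient the same separations. By Theorem 1, the tree set $\mathcal N$ consists of tame separations and efficiently distinguishes every two distinct infinite tangles that are not equivalent. Equivalent infinite tangles agree on all tame separations, and hence on $\mathcal N$. ∎

**Remark.** Albrechtsen [1] calls two tangles of order $k$ combinatorially distinguishable if they are distinguished by a separation $\{V\setminus K,\ K\cup X\}$, where $K$ is a component of $G-X$. Such separations are tame. By Lemma 6 and the proof of Lemma 5, her condition holds exactly for the distinguishable pairs that are not twins. So Theorem 1 holds with that definition too.
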